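\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,a4}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dist}{dist}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}

\title{A short proof of vanishing uniqueness thresholds\\ in Voronoi percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Achille, Greb\'ik, Khezeli, Recke and Wilkens proved that the uniqueness threshold $p_u(\lambda)$ of Voronoi percolation tends to zero with the intensity $\lambda$ on products of $d$-regular trees and on products of symmetric spaces. We give a short proof which works at a fixed intensity and does not use ideal Poisson--Voronoi tessellations. A single argument covers the products of trees and all higher rank symmetric spaces of non-compact type, with no appeal to property~(T). It also gives the rate $p_u(\lambda)=O(1/\log\log(1/\lambda))$.
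\end{abstract}

\section{Introduction}

In {\bf Voronoi percolation}, a space is divided into the Voronoi cells of a random set of points of intensity $\lambda$, and each cell is independently declared black with probability $p$. On a manifold the points form a Poisson process ({\bf Poisson--Voronoi percolation}), and on a graph they form a Bernoulli process ({\bf Bernoulli--Voronoi percolation}). The path components of the black region $\omega_p^{(\lambda)}$ are its {\bf clusters}. The {\bf uniqueness threshold} is
\[
p_u(\lambda)=\inf\big\{p:\PP\big(\omega_p^{(\lambda)}\text{ has exactly one unbounded cluster}\big)>0\big\}.
\]

In the hyperbolic plane, $p_u(\lambda)\to1$ as $\lambda\to0$ by a theorem of Benjamini and Schramm~\cite{BS01}; see \cite{IM26} for higher dimensions. Greb\'ik and Recke~\cite{GR25} found that the limit is $0$ in higher rank symmetric spaces whose Lie group has property~(T). D'Achille, Greb\'ik, Khezeli, Recke and Wilkens~\cite{DGKRW25} then obtained the same limit for products of trees and products of symmetric spaces. The purpose of this paper is to give a simpler proof of these results, in the following quantitative form.

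\begin{theorem}\label{thm:trees}
Let $k\ge2$ and $d\ge3$. Bernoulli--Voronoi percolation on the graph product $(\mathbb T_d)^k$ of $k$ copies of the $d$-regular tree satisfies
\[
p_u(\lambda)=O\big(1/\log\log(1/\lambda)\big)\qquad\text{as }\lambda\to0.
\]
\end{theorem}

\begin{theorem}\label{thm:symm}
The same bound holds for Poisson--Voronoi percolation on every Riemannian symmetric space of non-compact type and rank at least two.
\end{theorem}

Theorem~\ref{thm:trees} contains \cite[Theorem~1]{DGKRW25}. Ranks add under Riemannian products, so Theorem~\ref{thm:symm} applies to the product of any two symmetric spaces of non-compact connected semisimple real Lie groups, and in particular to $\mathbb H_{d_1}\times\dots\times\mathbb H_{d_k}$ for $k,d_i\ge2$. It therefore contains \cite[Theorems~2--4]{DGKRW25}, as well as \cite[Theorem~1.1]{GR25}.

\subsection{The method}

As in \cite{DGKRW25}, we prove a local form of uniqueness and then make it global. The main simplification is in the local part.

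\medskip
{\bf\noindent Local uniqueness.} One has to show that, at low intensity, the cells near a given point are likely to be pairwise adjacent. The existing proofs obtain this from the ideal Poisson--Voronoi tessellation. They construct a limiting measure on a space of horofunctions, use the fact that any two ideal cells have an unbounded border, and transfer the conclusion back to small $\lambda>0$. For symmetric spaces the first two steps are due to Fr\k{a}czyk, Mellick and Wilkens~\cite{FMW23} and the third is in \cite{GR25}. For products of trees see \cite[Section~4]{DGKRW25}, and for later work on the ideal tessellations see \cite{DK26,DRW26}.

We replace all three steps by one computation, Proposition~\ref{prop:touch}. Let $V(r)$ be the volume of a ball of radius $r$. The cells of $x$ and $y$ are adjacent if some ball of radius $r$ contains $x$, $y$ and no other point of the process. The possible centers of such a ball form the lens $B_r(x)\cap B_r(y)$. For $x,y$ uniform in a ball of radius $r$, double counting shows that the reciprocal volume of the lens has mean at most $V(2r)/V(r)^2$. In our spaces this ratio tends to zero. So most lenses are large, and Chebyshev's inequality finds a suitable center.

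\medskip
{\bf\noindent From local to global uniqueness.} We use only a free group of isometries and an isometry commuting with it. These exist in irreducible higher rank spaces as well as in products, so neither property~(T) nor co-compact lattices are needed. Working at a generic value of $p$ lets us sprinkle only once. A Hilbert space argument then takes the place of cluster frequencies, the FKG inequality and the theory of unimodular random graphs.

\medskip
The proof of Theorem~\ref{thm:trees} is elementary and self-contained. Theorem~\ref{thm:symm} additionally uses the Mecke formula and classical facts on symmetric spaces, namely root spaces, polar coordinates and bounds involving the Harish-Chandra function.

\subsection{Remarks on earlier work}

Several of the ideas are borrowed. Slutsky~\cite{S26} showed that smallness of ratios such as $V(2r)/V(r)^2$ implies fixed price one; here the ratio is used to make Voronoi cells touch. Finding an unobstructed spot between two cells by decorrelation and a second moment bound is the strategy of \cite{FMW23} for the ideal tessellation.

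Step~1 in Section~\ref{sec:global} is the shadowing argument of \cite{PP00,P00}, which was brought to Voronoi percolation in \cite{DGKRW25}; see also \cite{GT16} for commuting subgroups. It includes H\"aggstr\"om's bound for invariant percolation on trees~\cite{H97}. Lemma~\ref{lem:repulsion} is a version of an observation of H\"aggstr\"om, Peres and Schonmann~\cite{HPS99}; see also \cite{T06}. That long-range order implies uniqueness goes back to Lyons and Schramm~\cite{LS99}. Our proof of this implication combines the standard minimal-norm argument (compare \cite{IKT09}) with the mass transport of H\"aggstr\"om and Peres~\cite{HP99}.

\medskip
{\bf\noindent Notation.} Throughout, $M$ is one of the spaces in Theorems~\ref{thm:trees} and~\ref{thm:symm}, with a base point $o$. In the {\bf discrete case}, $M$ is the vertex set of $(\mathbb T_d)^k$ with counting measure, and $\dist$ is the sum of the distances in the coordinates. In the {\bf continuum case} we use Riemannian volume and distance. The measure of $E\subset M$ is $|E|$. Balls $B_r(u)=\{v:\dist(u,v)<r\}$ are open, and $V(r)\coloneqq|B_r(o)|$. The letter $C$ denotes constants that depend only on $M$ and may change from line to line.

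\section{Voronoi percolation}\label{sec:basic}

In this section we list the properties of $M$ that will be used and set up the model. The routine proofs of Propositions~\ref{prop:geometry} and~\ref{prop:cells} are in Appendix~\ref{app}.

\subsection{The underlying spaces}

\begin{proposition}[\textsc{Geometry of $M$}]\label{prop:geometry}
There are $a,b,h>0$ such that the following hold.
\begin{itemize}
\item[{\rm(G1)}] Any two points of $M$ are exchanged by an isometry.
\item[{\rm(G2)}] $C^{-1}r^be^{hr}\le V(r)\le Cr^be^{hr}$ for all $r\ge1$.
\item[{\rm(G3)}] $|B_r(u)\cap B_r(v)|\le Ce^{-a\dist(u,v)}V(r)$ for all $u,v\in M$ and $r>0$.
\item[{\rm(G4)}] There are groups of isometries $\Gamma_1,\Gamma_2$, each free on two generators, such that any ball contains $\gamma o$ for only finitely many $\gamma\in\Gamma_i$. Moreover, every pair $(u,v)$ is mapped by some isometry to a pair $(z_1o,z_2o)$, where $z_i$ is an isometry commuting with all elements of $\Gamma_i$.
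\end{itemize}
\end{proposition}

By (G1), a measurable function $F\colon M\times M\to[0,\infty]$ that is invariant under the diagonal action of all isometries is symmetric. Hence it obeys the {\bf mass transport principle}
\begin{equation}\label{eq:mtp}
\int F(o,v)\,dv=\int F(v,o)\,dv.
\end{equation}

\subsection{Description of the model}

Let $0<\lambda\le1/2$. In the discrete case, the set $\Pi$ of {\bf nuclei} contains each vertex independently with probability $\lambda$. In the continuum case it is a Poisson process of intensity $\lambda$. With $\kappa=-\log(1-\lambda)$ and $\kappa=\lambda$ respectively,
\begin{equation}\label{eq:void}
\PP(\Pi\cap E=\emptyset)=e^{-\kappa|E|},\qquad \lambda\le\kappa\le2\lambda.
\end{equation}
For measurable $f\ge0$ we also have
\begin{equation}\label{eq:mecke}
\EE\sum_{x\ne y\in\Pi}f(x,y,\Pi)=\lambda^2\iint_{x\ne y}\EE f(x,y,\Pi\cup\{x,y\})\,dx\,dy.
\end{equation}
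This follows from independence in the discrete case, and it is the Mecke formula \cite[Theorem~4.4]{LP18} in the continuum case.

Each nucleus $x$ carries two independent ${\rm Unif}[0,1]$ labels $Y_x$ and $U_x$. The {\bf cell} of $x$ consists of the points for which $x$ is a nearest nucleus. In the discrete case, ties go to the smallest $Y$-label. The nucleus $x$ is {\bf black} if $U_x\le p$, and $\omega_p^{(\lambda)}$ is the union of the cells of black nuclei. The black nuclei form a process of the same kind as $\Pi$, with intensity $p\lambda$.

Two nuclei are {\bf neighbors} if their cells are joined by an edge (discrete case) or intersect (continuum case). This defines the {\bf Delaunay graph} on $\Pi$.

\begin{proposition}\label{prop:cells}
Almost surely, all cells are bounded and the Delaunay graph is infinite, connected and locally finite. The clusters of $\omega_p^{(\lambda)}$ correspond to the components of the subgraph induced by the black nuclei, and a cluster is unbounded exactly when its component is infinite.
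\end{proposition}

From now on we regard clusters as sets of nuclei. For $u\in M$, let $\beta(u)$ be the nearest \emph{black} nucleus, with ties broken by $Y$-labels, and let $\cC(u)$ be the cluster of $\beta(u)$. The fibers of $\beta$ are a.s.\ bounded, by Proposition~\ref{prop:cells} at intensity $p\lambda$.

\begin{lemma}[\textsc{Finite fibers}]\label{lem:fibers}
Let $\varphi$ be a map from a subset of $\Pi$ to $\Pi$ that depends measurably on the labeled process and is a.s.\ equivariant under each isometry. Then a.s.\ all fibers of $\varphi$ are finite.
\end{lemma}

\begin{proof}
Apply \eqref{eq:mtp} to $F(u,v)\coloneqq\EE\,\#\{x\in\Pi\cap B_1(u):\varphi(x)\in B_1(v)\}$ and divide by $V(1)$. This gives $\EE\,\#\varphi^{-1}(B_1(o))\le\lambda V(1)<\infty$. The same holds for every unit ball, and countably many of these cover $M$.
\end{proof}

\section{From local to global uniqueness}\label{sec:global}

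In this section $\lambda$ is fixed. We prove the following criterion.

\begin{theorem}\label{thm:global}
There is $D>0$, depending only on $M$, such that the following holds for Lebesgue-almost every $p\in(0,1)$. If
\begin{equation}\label{eq:local}
\PP\big(\cC(u)\ne\cC(v)\big)\le 1/24\qquad\text{whenever }\dist(u,v)\le D,
\end{equation}
then with positive probability there is exactly one infinite cluster.
\end{theorem}

The exceptional values of $p$ come from the next lemma.

\begin{lemma}[\textsc{Cluster repulsion}]\label{lem:repulsion}
For Lebesgue-almost every $p\in(0,1)$, the following holds a.s. For every $n$, any two distinct clusters are joined by only finitely many Delaunay paths of length at most $n$.
\end{lemma}

\begin{proof}
For $x,y\in\Pi$, let $T(x,y)$ be the infimum of the parameters at which $x$ and $y$ lie in the same cluster. These numbers form a random countable set. By Fubini's theorem, almost every $p$ a.s.\ avoids this set. Fix such a $p$, and condition on the Delaunay graph and on the colors at parameter $p$.

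Suppose that distinct clusters, containing $x$ and $y$ respectively, are joined by infinitely many paths of length at most $n$. By local finiteness, we may choose infinitely many that are pairwise disjoint. For $p<q<1$, each of them is black at parameter $q$ with conditional probability at least $(q-p)^{n+1}$, independently of the others. Hence $p\le T(x,y)\le q$ a.s. Letting $q\downarrow p$ gives $T(x,y)=p$, which a.s.\ does not happen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Fix two free generators for each group in (G4), and let $D$ be the maximum of $\dist(o,so)$ over these four isometries $s$. Let $p$ be as in Lemma~\ref{lem:repulsion} and assume \eqref{eq:local}.

\medskip
{\em Step 1} (Long-range order). Let $\Gamma\in\{\Gamma_1,\Gamma_2\}$ and let $z$ be an isometry commuting with $\Gamma$. We claim that
\begin{equation}\label{eq:commuting}
\PP\big(\cC(o)\ne\cC(zo)\big)\le1/4.
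\end{equation}
Choose $n$ so that the Delaunay distance from $\beta(o)$ to $\beta(zo)$ exceeds $n$ with probability at most $1/24$. The Cayley graph of $\Gamma$ is a $4$-regular tree with edges $[\gamma,\gamma s]$, where $s$ is one of the two generators. Call $[\gamma,\gamma s]$ {\bf open} if
\begin{itemize}
\item $\cC(\gamma o)=\cC(\gamma so)$,
\item $\cC(z\gamma o)=\cC(z\gamma so)$, and
\item $\beta(\gamma o)$ and $\beta(z\gamma o)$ are at Delaunay distance at most $n$.
\end{itemize}
Since $z\gamma=\gamma z$, this bond percolation is $\Gamma$-invariant, and each edge is closed with probability at most $3/24=1/8$.

Let $Q$ be the open component of the identity. A component with $j<\infty$ vertices is incident to $4j-2(j-1)>2j$ closed edges. Let every vertex of a finite component take a mass equal to its number of closed edges and spread it evenly over the component. Each such vertex then receives more than $2$. By invariance, the expected mass sent from the identity to $\gamma$ equals that sent from $\gamma^{-1}$ to the identity. Summing over $\gamma$ gives $2\,\PP(Q\text{ is finite})\le4\cdot\frac18$. So $Q$ is infinite with probability at least $3/4$.

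For all $\gamma\in Q$ we have $\beta(\gamma o)\in\cC(o)$ and $\beta(z\gamma o)\in\cC(zo)$. If $Q$ is infinite, these two nuclei are within Delaunay distance $n$ for infinitely many $\gamma\in Q$. The map $\gamma\mapsto\beta(\gamma o)$ is finite-to-one, by (G4) and because the fibers of $\beta$ are bounded. Thus infinitely many paths of length at most $n$ join $\cC(o)$ to $\cC(zo)$, and the two clusters coincide by Lemma~\ref{lem:repulsion}. This proves \eqref{eq:commuting}.

Applying \eqref{eq:commuting} to the isometries $z_1$ and $z_2$ in (G4), we obtain
\begin{equation}\label{eq:lro}
\PP\big(\cC(u)=\cC(v)\big)\ge1/2\qquad\text{for all }u,v\in M.
\end{equation}

\medskip
{\em Step 2} (Distinguished clusters). Consider measurable real functions $f(\eta,\cC)$ of a labeled configuration $\eta$ and a cluster $\cC$ of $\eta$, that is, functions of $\eta$ and a black nucleus that are constant on clusters. Those with
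\[
\|f\|^2\coloneqq\EE\sum_{\cC}f(\eta,\cC)^2<\infty
\]
form a Hilbert space. Each isometry $g$ acts on it orthogonally by $(gf)(\eta,\cC)=f(g^{-1}\eta,g^{-1}\cC)$. The unit vectors $\chi_u(\eta,\cC)\coloneqq\mathbf 1\{\cC=\cC(u)\}$ satisfy $g\chi_u=\chi_{gu}$, and $\langle\chi_u,\chi_o\rangle\ge1/2$ by \eqref{eq:lro}.

Let $f\ge0$ be the element of least norm in the closed convex hull of $\{\chi_u:u\in M\}$. Being unique, it is fixed by all isometries. It is non-zero because $\langle f,\chi_o\rangle\ge1/2$. When $f(\eta,\cdot)$ is not identically zero, square-summability implies that it has a maximum, attained at finitely many clusters. Let $S\subset\Pi$ be the union of these clusters, and put $S=\emptyset$ otherwise. Then $S$ is a.s.\ equivariant under each isometry, and $\PP(S\ne\emptyset)>0$.

\medskip
{\em Step 3} (Uniqueness). We argue a.s.\ on the event $S\ne\emptyset$. The set $S$ is infinite, since otherwise mapping all nuclei to the element of $S$ with the smallest $Y$-label would contradict Lemma~\ref{lem:fibers}. Hence an infinite cluster exists.

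Suppose that $\cC$ is an infinite cluster with $S\setminus\cC\ne\emptyset$. The set $S\setminus\cC$ is a finite union of other clusters. By Lemma~\ref{lem:repulsion}, only finitely many nuclei of $\cC$ minimize the Delaunay distance to it. Map all of $\cC$ to the minimizer with the smallest $Y$-label. Doing this for every such $\cC$ again contradicts Lemma~\ref{lem:fibers}. So every infinite cluster contains $S$, and there is exactly one.
\end{proof}

\section{Local uniqueness}\label{sec:local}

We now verify \eqref{eq:local} at low intensities.

\begin{theorem}[\textsc{Local uniqueness}]\label{thm:local}
For all $D,\varepsilon>0$ there are $A,\lambda_0>0$ such that
\[
\PP\big(\cC(u)\ne\cC(v)\big)\le\varepsilon
\]
whenever $\dist(u,v)\le D$, $\lambda\le\lambda_0$ and $A/\log\log(1/\lambda)\le p\le1$.
\end{theorem}

\subsection{Adjacency of nearby cells}

\begin{lemma}\label{lem:ball}
If a ball $B_r(w)$ contains exactly two nuclei $x$ and $y$, then they are neighbors.
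\end{lemma}

\begin{proof}
If $u$ lies on a geodesic from $w$ to $x$ and $x'$ is any third nucleus, then
\[
\dist(u,x)<r-\dist(w,u)\le\dist(u,x').
\]
The same holds with $y$ in place of $x$. So there is a path from $x$ through $w$ to $y$ that is covered by the cells of $x$ and $y$. In the discrete case, some edge of the path joins the two cells. In the continuum case the cells are closed, so they meet.
\end{proof}

\begin{proposition}[\textsc{Nearby cells touch}]\label{prop:touch}
There is $c>0$, depending only on $M$, such that for all $\lambda\le1/2$ and $r\ge1$,
\[
\PP\big(B_r(o)\text{ contains two nuclei that are not neighbors}\big)\le Ce^{4\lambda V(r)}r^{-c}.
\]
\end{proposition}

\begin{proof}
Write $m\coloneqq\lambda V(r)$ and $W(x,y)\coloneqq B_r(x)\cap B_r(y)$. The set $W(x,y)$ is open, so it is either empty or of positive measure.

\medskip
{\em Step 1} (Most lenses are large). Apply \eqref{eq:mtp} to
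\[
F(w,x)\coloneqq\int\frac{\mathbf 1\{w\in W(x,y)\}}{|W(x,y)|}\,dy,
\]
where $0/0=0$. Since $o\in W(x,y)$ if and only if $x,y\in B_r(o)$, we get
\begin{equation}\label{eq:lens}
\iint_{B_r(o)^2}\frac{dx\,dy}{|W(x,y)|}=\int F(w,o)\,dw=\big|\{y:W(o,y)\ne\emptyset\}\big|\le V(2r).
\end{equation}

\medskip
{\em Step 2} (A large lens contains the center of an empty ball). Fix $x,y\in B_r(o)$, write $W=W(x,y)$ and let
\[
Z_{x,y}\coloneqq\big|\{w\in W:B_r(w)\cap\Pi=\emptyset\}\big|.
\]
By Chebyshev's inequality and \eqref{eq:void},
\[
\PP(Z_{x,y}=0)\le\frac{\EE Z_{x,y}^2}{(\EE Z_{x,y})^2}-1=\frac1{|W|^2}\iint_{W^2}\Big(e^{\kappa|B_r(w)\cap B_r(w')|}-1\Big)\,dw\,dw'.
\]
With $t=|B_r(w)\cap B_r(w')|/V(r)\in[0,1]$, the integrand is at most $e^{2mt}-1\le te^{2m}$, by convexity. Let $s\ge0$. We use $t\le1$ when $\dist(w,w')<s$, and (G3) otherwise, to obtain
\begin{equation}\label{eq:second}
\PP(Z_{x,y}=0)\le e^{2m}\Big(\frac{V(s)}{|W(x,y)|}+Ce^{-as}\Big).
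\end{equation}

\medskip
{\em Step 3} (Summing over pairs). Call two distinct nuclei a {\bf bad pair} if no ball contains them and no other nucleus. By Lemma~\ref{lem:ball}, it suffices to bound the expected number of bad pairs in $B_r(o)$. If $Z_{x,y}>0$, then $x,y$ is not a bad pair of $\Pi\cup\{x,y\}$. By \eqref{eq:mecke}, \eqref{eq:second} and \eqref{eq:lens}, the expected number is therefore at most
\[
\lambda^2\iint_{B_r(o)^2}\PP(Z_{x,y}=0)\,dx\,dy\le m^2e^{2m}\Big(V(s)\frac{V(2r)}{V(r)^2}+Ce^{-as}\Big).
\]
By (G2), $V(2r)/V(r)^2\le Cr^{-b}$ and $V(s)\le Ce^{2hs}$. Taking $s=\frac b{4h}\log r$ and using $m^2\le e^{2m}$ proves the claim with $c=\min\{\frac b2,\frac{ab}{4h}\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $L\coloneqq\log\log(1/\lambda)$, let $c$ be as in Proposition~\ref{prop:touch}, and let $r$ be the largest integer with $\lambda V(r)\le cL/8$. By (G2), $r\sim e^L/h$ as $\lambda\to0$. Since $\lambda V(r+1)>cL/8$, (G2) also gives $\lambda V(r-D)\ge c'L$ for small $\lambda$, where $c'>0$ depends only on $M$ and $D$.

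Suppose that each of $B_{r-D}(u)$ and $B_{r-D}(v)$ contains a black nucleus, and that the nuclei in $B_r(u)$ are pairwise neighbors. Then $\beta(u)$ and $\beta(v)$ both lie in $B_r(u)$, so they are equal or neighbors, and $\cC(u)=\cC(v)$. Hence, by \eqref{eq:void} and Proposition~\ref{prop:touch},
\[
\PP\big(\cC(u)\ne\cC(v)\big)\le2e^{-p\lambda V(r-D)}+Ce^{cL/2}r^{-c}\le2e^{-c'A}+Ce^{-cL/2}.
\]
This is at most $\varepsilon$ when $A$ is large and $\lambda$ is small.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:trees} and~\ref{thm:symm}]
Take $D$ from Theorem~\ref{thm:global}, and take $A$ and $\lambda_0$ from Theorem~\ref{thm:local} with $\varepsilon=1/24$. Let $\lambda\le\lambda_0$ be so small that $p_0\coloneqq A/\log\log(1/\lambda)$ lies in $(0,1)$. Then \eqref{eq:local} holds for all $p\in(p_0,1)$. By Theorem~\ref{thm:global} and Proposition~\ref{prop:cells}, for almost every such $p$ there is exactly one unbounded cluster with positive probability. Hence $p_u(\lambda)\le p_0$.
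\end{proof}

\section{Future perspectives}

\begin{question}[\textsc{Rate of decay}]
The double logarithm comes from the factor $e^{4\lambda V(r)}$ in Proposition~\ref{prop:touch}. Is $p_u(\lambda)$ bounded by a negative power of $\log(1/\lambda)$?
\end{question}

\begin{question}[\textsc{Unequal degrees}]
The graph $\mathbb T_3\times\mathbb T_4$ has purely exponential growth, so $V(2r)/V(r)^2$ does not tend to zero and Section~\ref{sec:local} does not apply. Does $p_u(\lambda)$ tend to zero on this graph?
\end{question}

\appendix

\section{Proofs from Section~\ref{sec:basic}}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:geometry} for products of trees]
Put $q=d-1\ge2$.

(G1). Exchange the two points in each coordinate separately.

(G2). A sphere of radius $n$ in $\mathbb T_d$ has between $q^n$ and $2q^n$ vertices. A sphere of radius $n$ in $M$ therefore has $\binom{n+k-1}{k-1}q^n$ vertices, up to a factor of $2^k$. Summing over $n<r$ gives (G2) with $b=k-1$ and $h=\log q$.

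(G3). Let $u\ne v$. In some coordinate, say the first, $n\coloneqq\dist(u_1,v_1)\ge\dist(u,v)/k$. Cut $\mathbb T_d$ in two by removing an edge of the geodesic $[u_1,v_1]$ that contains its midpoint. The part containing $v_1$ holds at most a fraction $q^{-n/2}$ of each sphere around $u_1$. Fixing the other coordinates, we see that at most $q^{-n/2}V(r)$ points of $B_r(u)$ have their first coordinate in this part. The same bound holds for $B_r(v)$ and the other part. Hence $|B_r(u)\cap B_r(v)|\le2q^{-n/2}V(r)$.

(G4). The tree $\mathbb T_d$ is the Cayley graph of $\langle t_1,\dots,t_d\mid t_1^2,\dots,t_d^2\rangle$. The subgroup generated by $t_1t_2$ and $t_2t_3$ is free of rank two and acts freely on the vertices. Let $\Gamma_i$ be this group acting on the $i$th coordinate. Given $u$ and $v$, move $(u_1,v_2,\dots,v_k)$ to $o$ by a coordinatewise automorphism. After this, $u=z_1o$ with $z_1$ acting only on the coordinates $2,\dots,k$, and $v=z_2o$ with $z_2$ acting only on the first coordinate. So $z_i$ commutes with $\Gamma_i$.
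\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geometry} for symmetric spaces]
We use standard structure theory, see \cite{Hel78}. Write $M=G/K$, where $G$ is the identity component of the isometry group and $K$ is the stabilizer of $o$. The group $G$ is semisimple with trivial center. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, with involution $\theta$. Let $\mathfrak a\subset\mathfrak p$ be maximal abelian, of dimension $\ell\ge2$, with the Euclidean norm $\|H\|=\dist(o,\exp(H)o)$. The restricted roots $\alpha$ span $\mathfrak a^*$. Let $m_\alpha$ be their multiplicities, let $\mathfrak a^+$ be a closed Weyl chamber, and let $2\rho=\sum_{\alpha>0}m_\alpha\alpha$. Every pair of points can be moved by $G$ to a pair $(o,\exp(H)o)$ with $H\in\mathfrak a^+$.

(G1). Use the geodesic symmetry at the midpoint of the two points.

(G2). In polar coordinates \cite[Chapter~I, Theorem~5.8]{Hel84}, $V(r)$ is a constant multiple of
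\[
\int_{H\in\mathfrak a^+,\ \|H\|<r}\ \prod_{\alpha>0}\big(\sinh\alpha(H)\big)^{m_\alpha}\,dH.
\]
The integrand is at most $e^{2\rho(H)}$, and it is comparable to $e^{2\rho(H)}$ where all positive roots are at least $1$. Write $2\rho(H)=h\langle H,H_0\rangle$ with $h>0$ and $\|H_0\|=1$. The vector $H_0$ lies in the interior of $\mathfrak a^+$. The slice of $\{\|H\|<r\}$ on which $\langle H,H_0\rangle=r-t$ is an $(\ell-1)$-dimensional ball of radius $\sqrt{2rt-t^2}$. Hence
\[
V(r)\le C\int_0^\infty e^{h(r-t)}(2rt)^{(\ell-1)/2}\,dt\le Cr^{(\ell-1)/2}e^{hr}.
\]
The slices with $1\le t\le2$ lie within $O(\sqrt r)$ of $rH_0$. For large $r$, all positive roots are at least $1$ on them, and they give the matching lower bound. So (G2) holds with $b=(\ell-1)/2$.

(G3). Let $\Xi$ be the Harish-Chandra function of $G$. We use two classical estimates. Every $K$-invariant vector $f$ of the regular representation $L^2(G)$ satisfies $|\langle gf,f\rangle|\le\Xi(g)\|f\|^2$ \cite[Theorem~2]{CHH88}. Also, for some $N$ and all $H\in\mathfrak a^+$, we have $\Xi(\exp H)\le C(1+\|H\|)^Ne^{-\rho(H)}$ \cite[Proposition~7.15]{Kna86}. Taking for $f$ the indicator of $\{g:go\in B_r(o)\}$ gives
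\[
|B_r(o)\cap B_r(\exp(H)o)|\le C(1+\|H\|)^Ne^{-\rho(H)}V(r).
\]
Since $\rho>0$ on $\mathfrak a^+\setminus\{0\}$, there is $a>0$ with $\rho(H)\ge2a\|H\|$ on $\mathfrak a^+$, and (G3) follows.

(G4). As $\ell\ge2$, there are non-proportional roots $\alpha_1$ and $\alpha_2$. Let $X_i$ be a non-zero vector in the root space of $\alpha_i$. Then $X_i$ and $\theta X_i$ generate a $\theta$-stable subalgebra isomorphic to $\mathfrak{sl}_2(\mathbb R)$ \cite[Proposition~6.52]{Kna02}. Let $G_i\subset G$ be the corresponding connected subgroup. It commutes with $\exp(\ker\alpha_i)$, because $X_i$ and $\theta X_i$ commute with $\ker\alpha_i$. The orbit $G_io$ is a totally geodesic hyperbolic plane, up to scale, on which $G_i$ induces all orientation-preserving isometries. Choose two elements of $G_i$ that act on this plane as free generators of a discrete free group, and let $\Gamma_i$ be the group they generate. Then $\Gamma_i$ is free, and any ball contains $\gamma o$ for only finitely many $\gamma\in\Gamma_i$.

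Finally, $\ker\alpha_1+\ker\alpha_2=\mathfrak a$, so any $H\in\mathfrak a$ equals $H_2-H_1$ with $H_i\in\ker\alpha_i$. Put $z_i=\exp H_i$. Then $z_i$ commutes with $\Gamma_i$, and $z_1$ maps $(o,\exp(H)o)$ to $(z_1o,z_2o)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
Almost surely, $\Pi$ is infinite and has finitely many points in each ball. If the cell of $x$ meets $B_t(o)$, then $\dist(o,x)\le2t+\dist(o,\Pi)$. So each ball meets only finitely many cells.

Suppose that $\dist(w,\Pi)\ge n+1$ for some $w\in B_{3n}(o)$. Then the set of $u\in B_{3n+1}(o)$ with $B_n(u)\cap\Pi=\emptyset$ contains $B_1(w)$. By Markov's inequality and \eqref{eq:void}, this has probability at most $V(3n+1)e^{-\lambda V(n)}/V(1)$, which is summable in $n$ by (G2). By the Borel--Cantelli lemma, a.s.\ $\dist(w,\Pi)\le\dist(o,w)/2$ for all $w$ outside a bounded set. Such a $w$ can belong to the cell of $x$ only if $\dist(o,w)\le2\dist(o,x)$. Hence all cells are bounded, and the Delaunay graph is locally finite. It is connected because any path in $M$ is covered by finitely many cells, which are closed.

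Each cell contains every geodesic from one of its points $w$ to its nucleus $x$. Indeed, a nucleus preferred to $x$ at a point of the geodesic would also be preferred at $w$, by the triangle inequality. So the cells of a black Delaunay component have a path-connected union. Conversely, a path in $\omega_p^{(\lambda)}$ is covered by finitely many closed black cells, so the black cells it meets belong to one component. Finally, a union of cells is unbounded exactly when it involves infinitely many nuclei.
\end{proof}

\end{document}
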